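# Mixing time of a cartoon dune

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particle tracking in a model dune has shown that grains which start in contact are about a quarter of the base length apart after one turnover. We derive this number in a grain-resolved model of a steadily migrating two-dimensional dune, in which each eroded layer is buried in random order. The mean distance rises monotonically to a ceiling set by the profile, which lies between 7/30 and 4/15 of the base length for every triangular dune. For a vertical slip face, the distance after one turnover is exactly $(25-3e^2)/12\approx0.236$ base lengths. The dune is nevertheless not yet mixed. We prove that the arrangement of its $N$ grains becomes random abruptly after $(\ln N)/(2\gamma)$ turnovers, where $\gamma$ follows from an explicit equation for the profile. This holds for every single-crested profile with bounded stoss slope. For a triangle the mixing time is asymptotically $0.2394\ln N$ turnovers, and the transition lasts a bounded number of turnovers.

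---

"There are some, King Gelon, who think that the number of the sand is infinite in multitude" [1]. Archimedes answered this opinion with a finite bound. Continuum theories of dunes side with his opponents, and for the shape of a dune they lose little by doing so. For its mixing, the number of grains turns out to set the time scale.

A dune advances by burying on its lee side the sand removed from its stoss side [2]. Groh, Rehberg and Kruelle followed this cycle for 629 beads in a narrow water channel [3]. Their heap reached a steady state within one turnover, and by then former neighbours were on average a quarter of the base length apart. Later, a cellular automaton showed that grains stay in a barchan for many turnovers and that lateral mixing is restricted [4]. Experiments and grain-scale simulations indicate that the central slice of a barchan behaves roughly like a two-dimensional dune [5]. To our knowledge, neither the value one quarter nor the time needed to randomize a whole dune has been derived.

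The closest granular theory concerns rotating drums. There, complete randomization within each avalanche [6] gives an exponential relaxation time for the mean concentration [7]. The randomization of all particles at once is the subject of card shuffling, where it often occurs abruptly, at a *cutoff* [8]. Numerical evidence for cutoffs also exists in cutting-and-shuffling maps with diffusion [9].

We take several tools from that field. Our lower bound uses Wilson's method [10] with the test function of Mossel, Peres and Sinclair [11], whose shuffle leads to the same transcendental equation as the triangular dune. Our upper bound uses Fourier analysis on the symmetric group [8]. It exploits the large multiplicities of representations on tuples of cards, as Jiang does [12], and it reveals trajectories one at a time, as in [13–15]. The model is treated here from first principles, since those papers concern other shuffles.

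Consider a dune of base length $L$ and height $H$ that migrates at speed $c$ with constant shape and mass. Time in units of the turnover time $L/c$ is denoted by $\theta$. In the co-moving frame the dune occupies nested chords $a(y)<X<b(y)$, $0<y<H$. Buried grains drift from the lee end $b(y)$ to the stoss end $a(y)$, and all heights are eroded and refilled at the same rate. We assume that the relative chord length $\ell=(b-a)/L$ at a uniformly random height has a bounded probability density $f$ on $[0,1]$. This holds whenever the stoss slope is bounded. For every triangle, $f=1$.

To resolve the grains, we build the dune from $M$ horizontal rows. Row $r$ has $j_r\le n$ sites, and each of the $N=\sum_r j_r$ sites holds exactly one grain. One step of the dynamics consists of three moves:

1. The $M$ grains at the stoss ends are lifted.
2. All other grains shift by one site towards the stoss end.
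3. The lifted grains are placed on the $M$ lee ends in uniformly random order.

One turnover takes $n$ steps. The model makes two idealizations. Transport over the dune is instantaneous, which is motivated by the tenfold ratio of grain speed to dune speed measured in [3]. A lifted layer also keeps no memory of its order.

Let $f_j$ be the fraction of rows of length $j$, and let $\bar\jmath=N/M$ be the mean row length. We let $n\to\infty$ and require, for a constant $\Lambda\ge1$,

$$f_j\le\frac{\Lambda}{n},\qquad \int_0^1\big|nf_{\lceil n\xi\rceil}-f(\xi)\big|\,d\xi\to0. \tag{1}$$

It follows that $M\ge n/\Lambda$, $n/(2\Lambda)\le\bar\jmath\le n$ and $N\le\Lambda M^2$. No other condition is placed on $M$. A triangle is built from equally many rows of each length, and a single row of each length is allowed.

We begin with the motion of one grain. Its transition matrix $P$ is doubly stochastic. A site $x$ has an age $\alpha(x)\in\{0,\dots,j_r-1\}$, counted from the lee end, and its grain will be lifted in step $\rho(x)=j_r-\alpha(x)$. The intervals between later lifts are independent with law $(f_j)$. The probability of a lift $t$ steps after a given lift is therefore the renewal sequence

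$$u(0)=1,\qquad u(t)=\sum_j f_j\,u(t-j)\quad(t\ge1),$$

with $u(t)=0$ for $t<0$. For $t\ge n$,

$$P^t(x,x')=\frac1M\,u\big(t-\rho(x)-\alpha(x')\big). \tag{2}$$

Define

$$\hat f(w)=\int_0^1f(\xi)e^{w\xi}\,d\xi,\qquad \hat f_n(w)=\sum_jf_je^{wj/n}.$$

Let $\gamma$ be the smallest real part of a nonzero root of $\hat f(w)=1$. Let $\gamma_n$ be the same quantity for $\hat f_n(w)=1$ in $|\mathrm{Im}\,w|\le\pi n$. We call the profile *regular* if the roots with real part $\gamma$ are simple.

Throughout, $\Gamma$ denotes either a fixed number in $(\gamma/2,\gamma)$ or, for a regular profile, $\gamma_n$. Constants $C$ do not depend on $n$ or $\theta$, and $n$ is taken large.

**Lemma 1.** *We have $0<\gamma<\infty$ and $\gamma_n\to\gamma$. With $U=2\Lambda e^\Lambda$, we have $1/\bar\jmath\le U/n$ and $u(t)\le U/n$ for $t\ge1$. Moreover,*

$$|\bar\jmath\,u(t)-1|\le Ce^{-\Gamma t/n}\qquad(t>n). \tag{3}$$

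*Proof.* The function $\hat f-1$ is entire of exponential type and has a simple zero at $0$. It has no other zero with $\mathrm{Re}\,w\le0$. By the Riemann–Lebesgue lemma it has finitely many zeros in each vertical strip. If $0$ were its only zero, Hadamard's theorem would give $\hat f-1=we^{A+Bw}$, which cannot tend to $-1$ as $w\to-\infty$. Hence $0<\gamma<\infty$.

Next,

$$\hat f_n(w)=\frac{w/n}{1-e^{-w/n}}\int_0^1nf_{\lceil n\xi\rceil}\,e^{w\xi}\,d\xi .$$

On the rectangle $-1\le\mathrm{Re}\,w\le\gamma+1$, $|\mathrm{Im}\,w|\le\pi n$, the prefactor is bounded and tends to 1 locally uniformly. By (1) and the decay of $\hat f$, we get $\hat f_n-\hat f\to0$ uniformly on the rectangle. Hurwitz's theorem gives $\gamma_n\to\gamma$.

For $1\le t\le n$, induction gives $u(t)\le(\Lambda/n)(1+\Lambda/n)^{t-1}\le U/n$. Later values are averages of earlier ones and obey the same bound.

The generating function $\sum_tu(t)e^{wt/n}$ equals $1/(1-\hat f_n)$, and $1+\hat f_n$ has degree at most $n$ in $e^{w/n}$. So for $t>n$,

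$$u(t)=\frac1{2\pi in}\int_{-1-i\pi n}^{-1+i\pi n}\frac{\hat f_n(w)^2}{1-\hat f_n(w)}\,e^{-wt/n}\,dw .$$

Move the contour to $\mathrm{Re}\,w=\Gamma$ or, if $\Gamma=\gamma_n$, to a fixed line slightly to the right of $\gamma$. The horizontal pieces cancel by periodicity. The pole at $0$ contributes $1/\bar\jmath$. In the second case, finitely many simple poles add $O(e^{-\gamma_nt/n}/n)$.

On the new line $|1-\hat f_n|$ is bounded below, and Parseval's identity gives $\int|\hat f_n|^2|dw|\le Cn\sum_jf_j^2\le C$. The remaining integral is thus $O(e^{-\Gamma t/n}/n)$. ∎

Equations (2) and (3) give a constant $C_0\ge1$ such that

$$|NP^{\theta n}(x,x')-1|\le\varepsilon(\theta):=C_0e^{-\Gamma\theta}\qquad(\theta\ge3). \tag{4}$$

For a triangle the nonzero roots solve $e^w=1+w$, and they are simple. Each solves $w-\log(1+w)=2\pi ik$ for an integer $k\ne0$. The left side is injective in the right half-plane, because its derivative has positive real part there. Since $|1+w|=e^{\mathrm{Re}\,w}$, the real parts of the roots increase with $|\mathrm{Im}\,w|$. The relevant pair is therefore $k=\pm1$, whose value is [11]

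$$w=2.0888\ldots\pm7.461\ldots\,i .$$

The formula for $\hat f_n$ above gives $\gamma_n=\gamma+O(1/n)$ in this case.

We now turn to the quantity measured in [3]. A site of age $\alpha$ has the horizontal position $X=b(y)-L\alpha/n$, where $y$ is the height at which the relative chord length is $j_r/n$. Choose one grain uniformly and a second one next to it, in the sense that their ages and row lengths differ by $o(n)$. Let $d(\theta)$ be the limit of their mean horizontal distance after $\lfloor\theta n\rfloor$ steps. Let $F(\xi)$ be the fraction of the dune's area upstream of $\xi$.

**Theorem 1.** *The distance $d(\theta)$ is nondecreasing and converges to*

$$d_\infty=2\int F(1-F)\,d\xi,\qquad 0\le d_\infty-d(\theta)\le CLe^{-2\Gamma\theta}.$$

*For a triangle whose slip face covers a fraction $\sigma$ of the base,*

$$\Big(1-\frac\sigma2\Big)\frac{25-3e^2}{12}+\frac\sigma{30}\;\le\;\frac{d(1)}L\;\le\;\frac{d_\infty}L=\frac{4-2\sigma(1-\sigma)}{15}. \tag{5}$$

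*For $\sigma=0$ and $0\le\theta\le1$,*

$$\frac{d(\theta)}L=\frac14\Big(1+2\theta+2\theta^2+4\theta^3-\frac23\theta^4-e^{2\theta}\Big). \tag{6}$$

*Proof.* The two grains can be coupled to independent grains until the latter choose the same row in the same step. Up to time $\theta$, this has probability at most $\theta n/(\bar\jmath M)\to0$. By (1), the pair therefore converges to two conditionally independent copies of one Markov process, started at a common uniform point $Z$ of the dune. In this process a grain drifts to $a(y)$ and restarts at $b(y')$, with $y'$ uniform. The uniform law on the dune is stationary.

Let $F_\theta(\xi|Z)$ be the conditional distribution function of the horizontal position. Its mean over $Z$ is $F(\xi)$. Two independent variables with distribution function $G$ have mean distance $2\int G(1-G)$, the identity underlying the energy distance [16]. Hence

$$d(\theta)=d_\infty-2\int\mathrm{Var}_Z\,F_\theta(\xi|Z)\,d\xi. \tag{7}$$

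The variance is nonincreasing in $\theta$, because a Markov semigroup contracts the $L^2$ norm of its stationary law. By (4) it is at most $\varepsilon(\theta)^2$ for $\theta\ge3$. This proves the general statements.

For a triangle, put $L=1$. Then $F=\xi^2/(1-\sigma)$ on the stoss side and $1-F=(1-\xi)^2/\sigma$ on the lee side. Integration gives $d_\infty$.

Now measure ages in turnovers. A time $s\le1$ after a lift, the rate of lifts solves $\upsilon(s)=1+\int_0^s\upsilon$ and so equals $e^s$. The age $\alpha$ then has density $e^{s-\alpha}(1-\alpha)$ on $(0,s)$ and an atom $1-s$ at $s$. Its distribution function is $\xi e^{s-\xi}$ for $\xi<s$. Two grains lifted together thus have the mean age difference

$$g(s)=2\int_0^s\xi e^{s-\xi}\big(1-\xi e^{s-\xi}\big)\,d\xi=2e^s-\tfrac12e^{2s}-\tfrac32-s+s^2 .$$

Their common first lift occurs at a time with density $2(1-t)$ on $[0,1]$. For $\sigma=0$ the position is $X=1-\alpha$, so

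$$d(\theta)=\int_0^\theta2(1-\theta+s)\,g(s)\,ds,$$

which is (6). At $\theta=1$ it equals $(25-3e^2)/12$.

For general $\sigma$, $X=1-\sigma+\sigma\ell-\alpha$, and given the age, $\ell$ is uniform on $(\alpha,1)$. By Jensen's inequality, the conditional mean distance given both ages is at least $(1-\sigma/2)|\alpha-\alpha'|$. With probability $(1-s)^2$ both ages equal $s$, and the mean distance is then $\sigma(1-s)/3$. This event adds

$$\int_0^12s\,\frac{\sigma(1-s)^3}{3}\,ds=\frac\sigma{30},$$

which gives (5). ∎

For any $\sigma\le1/4$ and any $\theta\ge1$, Theorem 1 places $d/L$ between $0.21$ and $0.27$. This agrees with the observation of [3] without a fitted parameter. It also identifies one quarter as a saturation value, which further turnovers hardly change. Equation (7) uses only stationarity and conditional independence, so the ceiling $d_\infty$ applies to any burial rule with these two properties.

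A saturated distance says little about the dune as a whole. Let $\pi_t$ be the permutation of sites produced by $t$ steps, and let $\mu_t$ be its law. The total variation distance

$$\Delta(t)=\frac12\sum_\pi\Big|\mu_t(\pi)-\frac1{N!}\Big|$$

measures how well any observation can tell the dune from a completely randomized one. It is nonincreasing in $t$. The mixing time in turnovers is $\theta_{\rm mix}(\eta)=\min\{t:\Delta(t)\le\eta\}/n$.

**Theorem 2.** *Assume (1). For every fixed $\eta\in(0,1)$,*

$$\theta_{\rm mix}(\eta)=(1+o(1))\,\frac{\ln N}{2\gamma}.$$

*For a regular profile, and in particular for a triangle,*

$$\theta_{\rm mix}(\eta)=\frac{\ln N}{2\gamma_n}+O(1),$$

*with an error bounded in terms of $\eta$, $f$ and $\Lambda$.*

*Proof of the lower bound.* Let $w$ be a root of $\hat f_n=1$ with real part $\gamma_n$. Put $z=e^{-w/n}$ and $\phi(x)=e^{w\rho(x)/n}$. Then $P\phi=z\phi$ and $1\le|\phi|\le C$. Since $z\ne1$, also $\sum_x\phi(x)=0$. Consider

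$$\Phi(\pi)=\sum_x\overline{\phi(x)}\,\phi(\pi x).$$

Given the past, $\Phi(\pi_t)$ has mean $z\Phi(\pi_{t-1})$. Hence $|\mathrm E\,\Phi(\pi_t)|\ge Ne^{-\gamma_nt/n}$.

For a uniform permutation $\omega$ of $M$ objects, the variance of $\sum_ia_ib_{\omega(i)}$ is

$$\frac1{M-1}\sum_i|a_i-a_{\rm mean}|^2\sum_i|b_i-b_{\rm mean}|^2 .$$

Each step therefore has conditional variance at most $CM$, and

$$\mathrm{Var}\,\Phi(\pi_t)\le\frac{CM}{1-|z|^2}\le CN.$$

Under the uniform law, $\Phi$ has mean zero and, by the same formula, variance at most $CN$. Chebyshev's inequality gives

$$\Delta(t)\ge1-Ce^{-2\gamma_nA}\qquad\text{for}\quad \frac tn\le\frac{\ln N}{2\gamma_n}-A.\quad∎ \tag{8}$$

The upper bound must exclude every other kind of memory, including correlations among many grains. We use the irreducible unitary representations $R_\lambda$ of the symmetric group. They are labelled by partitions $\lambda=(N-k,\bar\lambda)$, where $\bar\lambda$ is a partition of $k$; we call $k$ the level. Write $\hat\mu(\lambda)=\sum_\pi\mu(\pi)R_\lambda(\pi)$, and let $\|\cdot\|$ be the Hilbert–Schmidt norm. The following facts are standard [8, 17].

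- Convolutions become matrix products, and $\sum_\lambda\dim\lambda\,\|\hat\mu(\lambda)\|^2=N!\sum_\pi\mu(\pi)^2$.
- The dimension $\dim\lambda$ is the number of standard tableaux of shape $\lambda$. In particular, $\dim\lambda\le\binom Nk\dim\bar\lambda$. There are at most $2^k$ partitions of level $k$.
- By Young's rule, for $k\le K\le N/2$ the representation $\lambda$ occurs $\binom Kk\dim\bar\lambda$ times in the action on ordered $K$-tuples of distinct sites.
- By the same rule, if $\lambda$ has more than $n$ rows, no nonzero vector is fixed by all permutations within $n$ given blocks that partition the sites.

Low levels are controlled by comparing a dilute set of tagged grains with independent grains.

**Lemma 2.** *Let $\tau=\theta n$ be an integer with $3\le\theta\le(\ln N)/(16\Gamma)$, and suppose that $\varepsilon=\varepsilon(\theta)\le1$. Put $c_0=1/(8e^6U^2)$. For $1\le k\le c_0\varepsilon^4N/\theta$,*

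$$\|\hat\mu_\tau(\lambda)\|^2\le\frac{(4e^3\varepsilon^2)^k}{\dim\bar\lambda}.$$

*Proof.* Tag $K\le c_0\varepsilon^2N/\theta$ grains, and let $P_K$ be their transition matrix over $\tau$ steps. Let $q_s$ be the number of them lifted in step $s$.

A family of non-colliding paths has probability $\prod_s(M-q_s)!/M!$ in the dune and $\prod_sM^{-q_s}$ for independent grains. Let $W$ be the ratio of these probabilities, with $W=0$ for colliding paths. For $q\le M$,

$$\sum_{i<q}-\ln\Big(1-\frac iM\Big)\le\int_0^q-\ln\Big(1-\frac\xi M\Big)d\xi\le\frac{q^2}M .$$

Hence $W\le\exp(\sum_sq_s^2/M)$, and $W=0$ if some $q_s>M$.

In the rest of this proof, $\mathrm E$ refers to independent grains $x^i_t$ with independent uniform starting sites. For given initial and final tuples $\mathbf x,\mathbf x'$, the Cauchy–Schwarz inequality gives

$$P_K(\mathbf x,\mathbf x')^2\le\prod_iP^\tau(x^i,x'^i)\;\mathrm E\big[W^2\,\mathbf 1_{\mathbf x_\tau=\mathbf x'}\,\big|\,\mathbf x_0=\mathbf x\big].$$

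Summing, and applying the inequality again, we obtain

$$\|P_K\|^2\le\mathrm E\Big[W^2\prod_iNP^\tau(x_0^i,x_\tau^i)\Big]\le(\mathrm EW^4)^{1/2}(1+4\varepsilon^2)^{K/2}. \tag{9}$$

Here we used that $\mathrm E(NP^\tau)^2$ is the average of $(NP^\tau)^3$ over all pairs of sites. This average is at most $1+4\varepsilon^2$, because $NP^\tau-1$ has average zero and obeys (4).

To bound $\mathrm EW^4$, let $I_s$ indicate that one given grain is lifted in step $s$. By Lemma 1, any $p$ prescribed lifts have joint probability at most $(U/n)^p$. Expanding the product $\prod_s[1+(e^{h_s}-1)I_s]$ gives, for $h_s\ge0$,

$$\mathrm E\exp\Big(\sum_sh_sI_s\Big)\le\exp\Big(\frac Un\sum_s(e^{h_s}-1)\Big). \tag{10}$$

Put $\delta=\varepsilon^2/(4U\theta)\le1/4$. Treating $q\le\delta M$ and $\delta M<q\le M$ separately shows that

$$e^{4q^2/M}\le e^{4\delta q}\big(1+e^{5q-\delta M}\big).$$

Multiply over the steps and expand into a sum over subsets $B\subset\{1,\dots,\tau\}$. Applying (10) to each grain with $h_s=4\delta+5\cdot\mathbf 1_B(s)$ yields

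$$\mathrm EW^4\le\sum_Be^{-\delta M|B|}\exp\Big(\frac{KU}n\big(8\delta\tau+e^6|B|\big)\Big)\le e^{2\varepsilon^2K}\big(1+e^{-\delta M/2}\big)^\tau .$$

The last step uses $N\le Mn$, which gives $e^6UK/n\le\delta M/2$.

Since $\varepsilon^2\ge N^{-1/8}$ and $N\le\Lambda M^2$, we have $\delta M\ge\sqrt M$ for large $n$. Also $\tau\le CM\ln M$, so the last factor is at most 4. Thus (9) gives $\|P_K\|^2\le2e^{3\varepsilon^2K}$.

Finally, choose $K=k\lfloor\varepsilon^{-2}\rfloor$. Young's rule gives

$$\binom Kk\dim\bar\lambda\;\|\hat\mu_\tau(\lambda)\|^2\le\|P_K\|^2\le2e^{3k}.$$

The lemma follows from $\binom Kk\ge(K/k)^k\ge(2\varepsilon^2)^{-k}$. ∎

At levels proportional to $N$ the tagged grains are no longer dilute. There we use the relative entropy $\mathrm{Ent}(\mu)=\sum_\pi\mu(\pi)\ln(N!\,\mu(\pi))$.

**Lemma 3.** *For every fixed integer $\theta\ge4$,*

$$\mathrm{Ent}(\mu_{\theta n})\le\big(Ce^{-2\Gamma\theta}+o(1)\big)N.$$

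*Proof.* Put $\tau=\theta n$, and reveal the trajectories of the grains in an independent, uniformly random order. Consider the stage at which $m$ grains are unrevealed, and tag the next one.

Call a site *free* at time $t$ if it holds no revealed grain. Given the revealed paths, the unrevealed grains of each lifted layer are placed uniformly on the free lee ends. Let $\nu_t$ be the conditional law of the tagged grain minus the uniform law on the free sites. It depends on the revealed paths only up to time $t$.

We use the chain rule for entropy, convexity, and the bound of relative entropy by the $\chi^2$ distance. Together they show that this stage contributes at most $m\,\mathrm E\sum_x\nu_\tau(x)^2$ to $\mathrm{Ent}(\mu_\tau)$. Each stage also contributes at most $\ln N$, so the stages with $m<N/\ln^2M$ total $o(N)$. From now on $m\ge N/\ln^2M$, and all estimates are uniform in $m$.

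Let $q_s$ be the number of free stoss ends before step $s$, and let $S_s$ be the sum of $\nu_{s-1}$ over them. Then $|S_s|\le1$. Ratios with $q_s=0$ are read as zero.

Given the past, the free lee ends after step $s$ form a uniform set $J_s$ of $q_s$ rows, and each receives the value $S_s/q_s$. Hence $\nu_s=\nu_{s-1}P+\zeta_s$, where $\zeta_s$ is supported on the lee ends and

$$\zeta_s(r)=S_s\Big(\frac{\mathbf 1_{J_s}(r)}{q_s}-\frac1M\Big).$$

The $\zeta_s$ are martingale differences. Iteration gives

$$S_t=b_t+\sum_{s<t}\sum_r\zeta_s(r)\,u(t-s-j_r),\qquad b_t=\sum_x\nu_0(x)\,u(t-\rho(x)).$$

The mean of a sample of size $q_s$ drawn without replacement has variance at most $1/q_s$ times the second moment of the population. By Lemma 1, $\sum_jf_j\,u(t-s-j)^2\le f_{t-s}+U^2/n^2$, where $f_j=0$ for $j>n$. Therefore

$$\mathrm ES_t^2\le\mathrm Eb_t^2+\sum_{s<t}\Big(f_{t-s}+\frac{U^2}{n^2}\Big)\,\mathrm E\frac{S_s^2}{q_s}. \tag{11}$$

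Because the order of revelation is random, $q_s$ is hypergeometric with mean $2q$, where

$$q=\frac{mM}{2N}\ge\frac M{2\ln^2M}.$$

The Chernoff bound holds for sampling without replacement [18] and gives $\Pr(q_s<q)\le e^{-q/4}$. Thus $\mathrm E(S_s^2/q_s)\le\mathrm ES_s^2/q+e^{-q/4}$. The last term is smaller than any power of $1/N$.

Let $Y_i$ and $B_i$ be the sums of $\mathrm ES_t^2$ and $\mathrm Eb_t^2$ over $(i-1)n<t\le in$, and put $Y_0=0$. Summing (11) gives

$$Y_i\le B_i+\frac{Y_{i-1}+Y_i}q+\frac{U^2}{nq}\sum_{i'\le\theta}Y_{i'}+o(n^{-2}). \tag{12}$$

The vector $\nu_0$ has sum zero and $\ell^1$ norm at most 2. Lemma 1 therefore gives $\sum_{i\le\theta}B_i=O(1)$, and $B_i\le Ce^{-2\Gamma i}/n$ for $i\ge3$.

Summing (12) over $i$ shows that $\sum_iY_i=O(1)$. Then (12) gives $Y_i=O(1/n+1/q)$ for $i\ge3$. Since $q^2/n\to\infty$, one more application gives

$$Y_\theta\le\frac{Ce^{-2\Gamma\theta}+o(1)}n .$$

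Every site has been refilled during the last $n$ steps, so $\sum_x\nu_\tau(x)^2\le\sum_{\tau-n<s\le\tau}S_s^2/q_s$. The stage thus contributes at most

$$\frac mq\,Y_\theta+o(1)\le2nY_\theta+o(1)\le Ce^{-2\Gamma\theta}+o(1).$$

Summing over the stages proves the lemma. ∎

*Proof of the upper bound in Theorem 2.* Fix $A>0$, and let $t_1$ be the smallest multiple of 10 with $t_1/n\ge(\ln N)/(2\Gamma)+A$. We treat three ranges of levels.

First let $1\le k\le N^{2/3}$. Split $t_1$ into ten equal stages. For each stage, $\varepsilon^4N/\theta$ is of order $N^{4/5}/\ln N$, so Lemma 2 applies. The Hilbert–Schmidt norm is submultiplicative, and these levels contribute

$$\sum\dim\lambda\,\|\hat\mu_{t_1}(\lambda)\|^2\le\sum_{k\ge1}\binom Nk\Big(\frac{Ce^{-2\Gamma A}}N\Big)^k\le\exp\big(Ce^{-2\Gamma A}\big)-1. \tag{13}$$

Next, fix an integer $\theta_1\ge3$ with $4e^3\varepsilon(\theta_1)^2\le e^{-\Gamma\theta_1}$. For stages of $\theta_1$ turnovers, Lemma 2 covers all $k\le\kappa N$, where $\kappa>0$ is a constant. Use as many such stages as fit into $t_1$; the remaining steps have operator norm at most 1. This gives

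$$\|\hat\mu_{t_1}(\lambda)\|^2\le\frac{(CN^{-1/2})^k}{\dim\bar\lambda}.$$

For $k>N^{2/3}$ we have $\binom Nk\le(eN^{1/3})^k$. The levels $N^{2/3}<k\le\kappa N$ therefore contribute at most $\sum_{k\ge1}(CN^{-1/6})^k=o(1)$.

Finally let $k>\kappa N$. Grains with the same $\rho(x)$ are first lifted together. Hence $\mu_{t_1}$ is invariant under permutations of the initial sites within $n$ blocks, and $\hat\mu_{t_1}(\lambda)=0$ if $\lambda$ has more than $n$ rows.

Otherwise, the diagram of $\lambda$ has at most $N-k+n$ antidiagonals. Filling them one after another, each in any order, produces standard tableaux. Since $p!\ge2^{p-1}$ and $n=o(N)$,

$$\dim\lambda\ge2^{k-n}\ge e^{3\beta N},\qquad\beta=\frac{\kappa\ln2}4 . \tag{14}$$

To use (14), take a further fixed integer $\theta_2\ge4$. Let $\mu'$ be the restriction of $\mu_{\theta_2n}$ to the set where $N!\,\mu_{\theta_2n}\le e^{\beta N}$. Under any law $\mu$, the negative part of $\ln(N!\,\mu)$ has mean at most $1/e$. Lemma 3 and Markov's inequality therefore bound the discarded mass by

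$$\chi=\frac{Ce^{-2\Gamma\theta_2}}\beta+o(1).$$

The Plancherel formula gives $\sum_\lambda\dim\lambda\,\|\hat\mu'(\lambda)\|^2\le e^{\beta N}$. For the partitions satisfying (14), it follows that $\|\hat\mu'(\lambda)\|^2\le e^{-2\beta N}$, and so

$$\sum\dim\lambda\,\|\hat\mu'(\lambda)\|^4\le e^{-\beta N}. \tag{15}$$

The measure $\mu'*\mu'*\mu_{t_1}$ is dominated by $\mu_{t_1+2\theta_2n}$ and has mass at least $1-2\chi$. All its factors have Fourier transforms of operator norm at most 1. We compare it with the uniform measure of the same mass by the Cauchy–Schwarz inequality and the Plancherel formula. The three ranges together give

$$\Delta(t_1+2\theta_2n)\le2\chi+\frac12\Big[\exp\big(Ce^{-2\Gamma A}\big)-1+o(1)\Big]^{1/2}.$$

For large constants $\theta_2$ and $A$, this is below $\eta$. Hence $\theta_{\rm mix}(\eta)\le(\ln N)/(2\Gamma)+O(1)$.

For a regular profile, take $\Gamma=\gamma_n$. In general, let $\Gamma$ increase to $\gamma$. Together with (8), this proves Theorem 2. ∎

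To conclude, a steadily migrating dune mixes on two time scales in this model. The distance between neighbours saturates within about one turnover, near one quarter of the base length for a triangular profile. The arrangement as a whole retains a detectable memory for $(\ln N)/(2\gamma)$ turnovers. For a triangle this leading term is 1.5 turnovers for the 629 beads of [3] and 7.2 turnovers for $10^{13}$ grains. The bounded correction is not computed here and may matter for small dunes.

The longest-lived memory is the single number $\Phi$, which can be evaluated from tracked positions. For a triangle its mean decays as $Ne^{-2.089\,\theta}$ and oscillates with a period of 0.84 turnovers, until it is lost in fluctuations of order $\sqrt N$.

These statements are theorems about the model, and no new measurement is reported. They do not cover the initial change of shape, which was part of the run in [3], nor size segregation, incomplete randomization on the slip face, or the loss of sand through the horns of a barchan. Tracking $\Phi$ in steady dunes of different sizes would test the logarithmic law directly.
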